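# Self-dual Einstein metrics and generalized Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ricci-flat self-dual metrics of Bianchi type are known to evolve in Euclidean time by a three-dimensional Ricci flow, corrected by a flat gauge field. We extend this correspondence to a non-zero cosmological constant $\Lambda$. The flow becomes the generalized Ricci flow on a six-dimensional Lie algebra, taken in contracted form when the Bianchi group is not simple, and no gauge field is needed. The map is explicit and real. Away from isolated slices it produces every self-dual Einstein metric of Bianchi class A with $\Lambda\neq0$, except hyperbolic space foliated by horospheres. Adding a three-form flux gives self-dual conformal structures. As a consequence, the renormalization-group flow of the anisotropic $SU(2)$ $\lambda$-model, at equal or unequal levels, reduces to Painlevé VI.

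---

This letter removes the assumption of Ricci flatness from the correspondence between gravitational instantons and geometric flows found by Bourliot, Estes, Petropoulos and Spindel [1]. We consider four-metrics foliated by the orbits of a unimodular three-dimensional group (Bianchi class A), with invariant one-forms $\sigma^i$. We call them self-dual when one half of the Weyl tensor vanishes. Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, repeated indices are not summed, and a dot means $\mathrm d/\mathrm dt$.

Our results concern the following flow, which depends on two constants $\kappa$ and $h$:

$$
\dot x_i=\frac{(1-\kappa^2h^2x_i^2)(x_j-x_k)^2-(x_i^2-h^2)(1-\kappa x_jx_k)^2}{2x_jx_k}. \tag{1}
$$

For $\kappa=h=0$ this is the Ricci flow $\dot{\tilde g}=-\mathrm{Ric}(\tilde g)$ of the metric $\tilde g=\sum x_i(\sigma^i)^2$ on $SU(2)$. In general it is a generalized Ricci flow, as explained below. We prove two statements.

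**(I) Einstein metrics.** Let $h=0$. Along any solution of (1), the Bianchi IX metric

$$
\mathrm ds^2=\frac{\prod_i(1-\kappa x_i^2)}{\big[1+\kappa(x_1x_2+x_2x_3+x_3x_1)\big]^2}\left(\mathrm dt^2+\sum_i\frac{x_i^2\,(\sigma^i)^2}{(1-\kappa x_i^2)^2}\right) \tag{2}
$$

is self-dual and satisfies $\mathrm{Ric}=12\kappa\,\mathrm ds^2$, wherever it is finite and non-degenerate. The construction extends to class A as a whole, in the form (25)–(27). Conversely, every self-dual Einstein metric of class A with $\Lambda\ne0$ arises in this way outside a discrete set of slices. The only exception is hyperbolic space foliated by horospheres.

**(II) Conformal structures.** Let $\kappa h^2\neq1$. Along any solution of (1) with $\kappa x_i^2\neq1$, the Bianchi IX metric

$$
\mathrm dt^2+\frac1{(1-\kappa h^2)^2}\sum_i\frac{x_i^2\,(\sigma^i)^2}{(1-\kappa x_i^2)^2} \tag{3}
$$

is self-dual. For $\kappa h^2\ne\pm1$ and triaxial data, this reduces (1) to Painlevé VI. A converse is given after Eq. (21).

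The prefactor in (2) may be negative. The Riemannian metric is then $-\mathrm ds^2$, with cosmological constant $-12\kappa$. We use this convention throughout.

The motivation comes from both sides of the correspondence. The Ricci-flat case was first noticed for Bianchi IX [2]. It was developed for class A in [1], and for non-diagonal metrics and class B in [3]. Reference [1] suggested that a cosmological constant could be accommodated by letting the gauge field evolve, but postponed the analysis. The difficulty is visible in [4]: for $\Lambda\ne0$, solving the first-order equations for the derivatives of the metric coefficients leads to a quintic. The Bianchi IX metrics themselves are known from the work of Tod [5] and Hitchin [6], whose equations were given a holographic renormalization-group reading in [7].

On the other side, Sfetsos and Siampos [8] computed the beta functions of the anisotropic $SU(2)$ $\lambda$-model. They observed that two limits give the Lagrange and Darboux–Halphen systems, which govern the two branches of Ricci-flat instantons. The beta functions for unequal levels are in [9]. Conserved quantities for the flows of rational and elliptic integrable sigma models have also been obtained as periods of a one-form [10]. Thus the metrics and the flows are not new. What we add is their identification away from the Ricci-flat limits, which we have not found in the literature.

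We begin with the four-dimensional equations, which are standard. The invariant forms obey

$$
\mathrm d\sigma^i=n_i\,\sigma^j\wedge\sigma^k,\qquad N:=n_1n_2n_3, \tag{4}
$$

with the $n_i$ listed in Table 1.

An Einstein metric of class A can always be taken diagonal [11]. Indeed, the equations $R_{0i}=0$ say that, in an orthonormal frame on one slice, the second fundamental form commutes with the symmetric matrix of structure constants. Diagonalize both. The automorphisms that reverse two frame vectors then preserve the initial data. By uniqueness for the evolution equations, they preserve the metric at all times.

We therefore write the metric and a basis of two-forms of one duality as

$$
\mathrm ds^2=\phi\,\Omega_1\Omega_2\Omega_3\Big(\mathrm dt^2+\sum_i\frac{(\sigma^i)^2}{\Omega_i^2}\Big),\qquad
\Sigma^i=\phi\big(\Omega_j\Omega_k\,\mathrm dt\wedge\sigma^i+\Omega_i\,\sigma^j\wedge\sigma^k\big), \tag{5}
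$$

where $\phi(t)$ and $\Omega_i(t)$ do not vanish. Reversing $t$ exchanges the two dualities. The Levi-Civita connection on the span of the $\Sigma^i$ is the unique solution of $\mathrm d\Sigma^i=\mathcal A^j\wedge\Sigma^k-\mathcal A^k\wedge\Sigma^j$. It has the form $\mathcal A^i=A_i\sigma^i$, where

$$
\frac{\mathrm d}{\mathrm dt}(\phi\Omega_i)=\phi\big[n_i\Omega_j\Omega_k-\Omega_i(A_j\Omega_j+A_k\Omega_k)\big]. \tag{6}
$$

Its curvature is

$$
\mathcal F^i=\mathrm d\mathcal A^i-\mathcal A^j\wedge\mathcal A^k=\dot A_i\,\mathrm dt\wedge\sigma^i+F_i\,\sigma^j\wedge\sigma^k,\qquad F_i:=n_iA_i-A_jA_k . \tag{7}
$$

By [12], the components of $\mathcal F^i$ along the $\Sigma$'s form the matrix of one half of the Weyl tensor plus $R/12$ times the identity. The components of opposite duality form the traceless Ricci tensor. This gives two criteria.

1. Self-duality is conformally invariant, so we may set $\phi=1$. Put $a_i=A_i\Omega_i$. By (6), the component of $\mathcal F^i$ along $\Sigma^i$ equals $[\dot a_i+a_i(a_j+a_k)-a_ja_k]/(2\Omega_1\Omega_2\Omega_3)$. The metric is self-dual when these three quantities agree. For Bianchi IX this means
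$$
\dot\Omega_i=\Omega_j\Omega_k-\Omega_i(a_j+a_k),\qquad \dot a_i-\dot a_j=-2a_k(a_i-a_j). \tag{8}
$$

2. The metric is self-dual and Einstein when $\mathcal F^i=\frac\Lambda3\Sigma^i$, that is,
$$
\dot A_i=\tfrac\Lambda3\phi\,\Omega_j\Omega_k,\qquad F_i=\tfrac\Lambda3\phi\,\Omega_i . \tag{9}
$$
For $\Lambda\ne0$, differentiating the second equation and using the first gives (6). Hence (9) alone is necessary and sufficient. With $\mathrm dT=3\,\mathrm dt/(\Lambda\phi)$ it becomes
$$
\frac{\mathrm dA_i}{\mathrm dT}=F_jF_k,\qquad \frac\Lambda3\,\mathrm ds^2=F_1F_2F_3\Big(\mathrm dT^2+\sum_i\frac{(\sigma^i)^2}{F_i^2}\Big),\qquad F_1F_2F_3\neq0 . \tag{10}
$$
This is the pure-connection description of [13]. The trajectory $A(T)$ and the value of $\Lambda$ determine the metric.

We turn to the flow. Let $\mathfrak d$ have basis $e_i,f_i$, with $[e_i,f_i]=0$ and

$$
[e_i,e_j]=e_k+hf_k,\qquad [e_i,f_j]=[f_i,e_j]=f_k+\kappa he_k,\qquad [f_i,f_j]=\kappa(e_k+hf_k). \tag{11}
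$$

This is $\mathfrak{su}(2)$ tensored with a two-dimensional commutative associative algebra, so the Jacobi identity holds. The symmetric pairing whose only non-zero entries are $\langle e_i,f_i\rangle=1$ is invariant. For $h=0$, the algebra is $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, $\mathfrak{su}(2)\ltimes\mathbb R^3$ or $\mathfrak{sl}(2,\mathbb C)$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$.

A generalized metric is an orthogonal splitting $\mathfrak d=V_+\oplus V_-$, where we allow $V_\pm$ to be indefinite. In the formulation of Ševera and Valach [14], its Ricci flow is

$$
\langle\dot u,v\rangle=\mathrm{Tr}_{V_+}\big(w\mapsto[[w,v]_-,u]_+\big),\qquad u\in V_+,\ v\in V_- . \tag{12}
$$

They show that, for any Lagrangian subalgebra, (12) induces the Ricci flow with torsion of a metric and a closed three-form on the corresponding coset space, up to diffeomorphisms and gauge transformations. For $h=0$ the $e_i$ span such a subalgebra, and the coset is diffeomorphic to $S^3$ or $\mathbb R^3$. For $\kappa=0$ the $f_i$ span one, and the coset is $SU(2)$ with metric $\tilde g$ and flux $h$.

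Take $V_+$ spanned by $u_i=e_i+x_if_i$ and $V_-$ spanned by $v_i=e_i-x_if_i$, whose squared norms are $\pm2x_i$. The sign automorphisms keep this ansatz diagonal. From (11),

$$
C(\xi):=\langle[e_1+\xi_1f_1,\,e_2+\xi_2f_2],\,e_3+\xi_3f_3\rangle=h+\sum_i\xi_i+\kappa h\sum_i\xi_j\xi_k+\kappa\,\xi_1\xi_2\xi_3 . \tag{13}
$$

Label the values of $C$ by the signs in $\xi_i=\pm x_i$. The trace in (12) has two terms, coming from $w=u_2$ and $w=u_3$:

$$
\dot x_1=\frac{C_{++-}C_{-+-}+C_{+-+}C_{--+}}{4x_2x_3}.
$$

With $m=x_2-x_3$ and $\ell=1-\kappa x_2x_3$ we have $C_{\pm+-}=h\ell+m\pm x_1(\ell+\kappa hm)$. Changing $m$ into $-m$ gives $C_{\pm-+}$. Substitution yields (1).

For $\kappa=1$, the variables $\lambda_i=(1-x_i)/(1+x_i)$ turn (1) into

$$
\dot\lambda_i=4\,\frac{(1-h^2)(1+\lambda_i^2)\lambda_j\lambda_k-(1+h^2)\lambda_i(\lambda_j^2+\lambda_k^2)}{(1-\lambda_j^2)(1-\lambda_k^2)} . \tag{14}
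$$

Up to a constant rescaling of $t$, these are the beta functions of [9] at levels $k_L,k_R$, with $\sqrt{k_L/k_R}=(1-h)/(1+h)$. The equal-level flow of [8] is the case $h=0$.

We now prove (II). Let $X=x_1x_2x_3$ and define

$$
y_0=\kappa\sqrt X,\quad y_i=\frac{x_i}{\sqrt X},\qquad 2r_0=y_0+y_1+y_2+y_3,\quad 2r_i=y_j+y_k-y_0-y_i .
$$

Then $y_0y_1y_2y_3=\kappa$. For $X<0$ these variables are imaginary, but only even expressions in them enter the results. We shall use

$$
\begin{aligned}
W_i&:=y_jy_k-y_0y_i=r_0r_i+r_jr_k=x_i^{-1}-\kappa x_i,\\
U_i&:=y_jy_k+y_0y_i=\tfrac12(r_0^2+r_i^2-r_j^2-r_k^2)=x_i^{-1}+\kappa x_i ,
\end{aligned} \tag{15}
$$

so that $U_i^2-W_i^2=4\kappa$ and $U_i-U_j=r_i^2-r_j^2$. Expanding in the $r$'s gives, for any quadruple $y$,

$$
2r_jr_kU_i=W_jW_k-W_i(r_j^2+r_k^2),\qquad r_jr_kW_i-r_kr_iW_j=-r_k^2(U_i-U_j). \tag{16}
$$

Apply the same definitions to the quadruple $\tilde y_0=h/\sqrt X$, $\tilde y_i=\kappa h\sqrt X/x_i$. It has $\tilde W_i=-\kappa h^2W_i$ and $\tilde U_i=\kappa h^2U_i$. After division by $\kappa h^2$, its identities (16) read

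$$
2\tilde r_j\tilde r_kU_i=\kappa h^2W_jW_k+W_i(\tilde r_j^2+\tilde r_k^2),\qquad \tilde r_j\tilde r_kW_i-\tilde r_k\tilde r_iW_j=\tilde r_k^2(U_i-U_j).
$$

These remain true at $\kappa h^2=0$ by continuity. Since $4r_jr_k=(y_i-y_0)^2-(y_j-y_k)^2$, the flow (1) is exactly

$$
L_i:=\dot x_i/x_i=-2(r_jr_k-\tilde r_j\tilde r_k). \tag{17}
$$

By (15), $\dot W_i=-U_iL_i$ and $\dot U_i=-W_iL_i$. Set $a_i=r_i^2+\tilde r_i^2$. The four identities above give

$$
\dot W_i=(1-\kappa h^2)W_jW_k-W_i(a_j+a_k),\qquad \dot U_i-\dot U_j=-2a_k(U_i-U_j). \tag{18}
$$

Moreover $a_i-a_j=(1+\kappa h^2)(U_i-U_j)$. Therefore $\Omega_i=(1-\kappa h^2)W_i$ and $a_i$ solve (8), and (3) is self-dual.

The passage to Painlevé VI follows Tod [5]. Call a solution of (8) triaxial if the $a_i$ are distinct, and order them as $a_1>a_2>a_3$. Put

$$
s=\frac{a_2-a_3}{a_1-a_3},\qquad w_i=\frac{\Omega_i}{2\sqrt{|(a_i-a_j)(a_i-a_k)|}} .
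$$

Then (8) gives $\dot s=-2s(1-s)(a_1-a_3)$ and

$$
\frac{\mathrm dw_1}{\mathrm ds}=-\frac{w_2w_3}{1-s},\qquad \frac{\mathrm dw_2}{\mathrm ds}=-\frac{w_3w_1}{s(1-s)},\qquad \frac{\mathrm dw_3}{\mathrm ds}=-\frac{w_1w_2}{s}. \tag{19}
$$

The conformal class is that of

$$
\frac{\mathrm ds^2}{s(1-s)}+\frac{s\,(\sigma^1)^2}{w_1^2}+\frac{(\sigma^2)^2}{w_2^2}+\frac{(1-s)(\sigma^3)^2}{w_3^2}, \tag{20}
$$

where $\mathrm ds$ here is the differential of the coordinate $s$. System (19) is equivalent to Painlevé VI, with parameters fixed by the first integral $\nu^2=w_1^2-w_2^2+w_3^2$ [5, 6].

By Lagrange interpolation, $4\nu^2$ is the leading coefficient of the quadratic polynomial taking the value $\Omega_i^2$ at $a_i$. Along the flow, $\Omega_i^2=(1-\kappa h^2)^2(U_i^2-4\kappa)$, and $a_i-(1+\kappa h^2)U_i$ is independent of $i$. Hence

$$
\nu=\frac12\,\frac{1-\kappa h^2}{1+\kappa h^2}, \tag{21}
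$$

which equals $\sqrt{k_Lk_R}/(k_L+k_R)$ for the $\lambda$-model.

Conversely, take a triaxial solution of (8) with $\nu>0$ real. On a given slice there are unique numbers $c,D$ with $\Omega_i^2=4\nu^2[(a_i-c)^2-D]$. Assume $D\neq0$, and put

$$
b=\frac{1-2\nu}{1+2\nu},\quad U_i=\frac{a_i-c}{1+b},\quad W_i=\frac{\Omega_i}{1-b},\quad \kappa=\frac{D}{4(1+b)^2},\quad h^2=\frac b\kappa,\quad x_i=\frac2{U_i+W_i}.
$$

Then $U_i^2-W_i^2=4\kappa$, and the $x_i$ satisfy (15). The solution of (1) with this initial point has the same $(s,w_i)$ on the slice. By uniqueness for (19), it gives the same conformal structure near the slice. The flow is always real, since it contains only $h^2$. The flux $h$ itself is real when $bD\ge0$.

These formulas also integrate (1) for $\kappa\ne0$. The relation $D=4\kappa(1+b)^2$ fixes $a_1-a_3$, and hence the $x_i$, as algebraic functions of $(s,w_i)$. The time $t$ follows from one quadrature. At equal levels $\nu=\frac12$, which is the case solved in theta functions in [6, 15]. This completes the proof of (II).

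We next prove (I), starting with Bianchi IX. Let $h=0$ and $\kappa\ne0$, and set $z_a=\kappa/y_a$ for $a=0,\dots,3$. The connection will be

$$
A_i=\frac{B_i}{E},\qquad E=z_0+z_1+z_2+z_3,\qquad B_i=z_0+z_i-z_j-z_k . \tag{22}
$$

We claim that

$$
B_iE-B_jB_k=4\kappa W_i,\qquad \dot B_iE-B_i\dot E=4\kappa W_jW_k . \tag{23}
$$

The first relation is immediate, because its left side is $4(z_0z_i-z_jz_k)$.

For the second, fix $i$ and write $p=y_0+y_i$, $P=y_0y_i$, $q=y_j+y_k$, $Q=y_jy_k$. Then $E=Qp+Pq$ and $B_i=Qp-Pq$, so

$$
\frac{1+A_i}{1-A_i}=\frac{Qp}{Pq},\qquad 1-A_i^2=\frac{4\kappa\,pq}{E^2},\qquad W_jW_k=Qp^2-Pq^2 .
$$

The definition of the $y$'s gives $\dot y_0=\frac12(L_i+L_j+L_k)y_0$ and $\dot y_i=\frac12(L_i-L_j-L_k)y_i$. From (17),

$$
2L_i=(q^2-4Q)-(p^2-4P),\quad L_j+L_k=(p-q)(y_i-y_0),\quad L_j-L_k=(p-q)(y_j-y_k).
$$

It follows that $\dot P/P=-\dot Q/Q=L_i$ and

$$
2\dot p=L_ip-(p-q)(p^2-4P),\qquad 2\dot q=-L_iq+(p-q)(q^2-4Q).
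$$

Consequently

$$
\frac{2\dot A_i}{1-A_i^2}=-L_i-\frac{p-q}2\left(\frac{p^2-4P}p+\frac{q^2-4Q}q\right)=\frac{2(Qp^2-Pq^2)}{pq}.
$$

This is the second relation in (23) where $pq\neq0$. Both sides of that relation are polynomial in the $y$'s, so it holds everywhere.

Equations (23) are precisely (9), with $\Omega_i=W_i$, $\phi=E^{-2}$ and $\Lambda=12\kappa$. Since $\sqrt X\,E=1+\kappa(x_1x_2+x_2x_3+x_3x_1)$, the metric (5) is (2). The case $\kappa=0$ follows by continuity.

To reach the other Bianchi types, we let the structure constants evolve in place of the metric, as in the bracket flow of [16]. In the frame $\hat u_i=u_i/\sqrt{x_i}$, $\hat v_i=v_i/\sqrt{x_i}$, Eq. (13) with $h=0$ gives

$$
\langle[\hat u_1,\hat u_2],\hat u_3\rangle=-\langle[\hat v_1,\hat v_2],\hat v_3\rangle=2r_0,\qquad
\langle[\hat v_i,\hat u_j],\hat u_k\rangle=-\langle[\hat u_i,\hat v_j],\hat v_k\rangle=2r_i .
$$

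The formulas for $\dot y_a$ give $2\dot r_0=-\sum_iL_ir_i$ and $2\dot r_i=-L_ir_0+L_jr_k+L_kr_j$. With (17), these become

$$
\dot r_0=3r_1r_2r_3,\qquad \dot r_i=r_0r_jr_k-r_i(r_j^2+r_k^2). \tag{24}
$$

Substitute $r_i=\sqrt{n_i}\,\rho_i$ and $r_0=\sqrt N\rho_0$, where $\sqrt N=\sqrt{n_1}\sqrt{n_2}\sqrt{n_3}$. We obtain

$$
\dot\rho_0=3\rho_1\rho_2\rho_3,\qquad \dot\rho_i=n_jn_k\,\rho_0\rho_j\rho_k-\rho_i(n_j\rho_j^2+n_k\rho_k^2). \tag{25}
$$

For $N\ne0$ and real $\rho$, the pairing and the brackets are real in the frame $\sqrt{n_i}\,\hat u_i$, $\sqrt N\,\hat v_i$. So (25) is the flow (12) on a real Lie algebra. This includes Bianchi VIII, where the pairing has signature $(5,1)$. For $N=0$, Eq. (25) is the contraction of that flow.

Now define the polynomials

$$
\begin{gathered}
\Omega_i=n_i\rho_0\rho_i+\rho_j\rho_k,\qquad U_i=\tfrac12\big(N\rho_0^2+n_i\rho_i^2-n_j\rho_j^2-n_k\rho_k^2\big),\\
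4\kappa(\rho)=U_i^2-n_jn_k\Omega_i^2,\qquad \mathcal E=U_i\rho_0-\Omega_i\rho_i,\qquad \mathcal B_i=n_jn_k\Omega_i\rho_0-U_i\rho_i .
\end{gathered} \tag{26}
$$

We have $p=r_0-r_i$, $q=r_0+r_i$, $2P=U_i-W_i$ and $2Q=U_i+W_i$. For $n_i>0$ it follows that

$$
W_i=\sqrt{n_jn_k}\,\Omega_i,\qquad E=\sqrt N\,\mathcal E,\qquad B_i=\sqrt{n_i}\,\mathcal B_i .
$$

Thus $\kappa$ and $\mathcal E$ do not depend on the choice of $i$, the quartic $\kappa$ is conserved by (25), and (23) becomes

$$
n_i\mathcal B_i\mathcal E-\mathcal B_j\mathcal B_k=4\kappa\,\Omega_i,\qquad \dot{\mathcal B}_i\mathcal E-\mathcal B_i\dot{\mathcal E}=4\kappa\,\Omega_j\Omega_k .
$$

All these statements are polynomial identities in $(n,\rho)$ that hold on an open set. They therefore hold for every $n$. Comparison with (9) shows that, along any solution of (25) with $\kappa\,\mathcal E\,\Omega_1\Omega_2\Omega_3\ne0$, the metric

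$$
\mathrm ds^2=\frac{\Omega_1\Omega_2\Omega_3}{\mathcal E^2}\Big(\mathrm dt^2+\sum_i\frac{(\sigma^i)^2}{\Omega_i^2}\Big) \tag{27}
$$

is self-dual and Einstein, with $\Lambda=12\kappa$ and $A_i=\mathcal B_i/\mathcal E$.

It remains to invert the construction. Consider the cubic map $\Phi(\rho)=(\mathcal E,-\mathcal B_1,-\mathcal B_2,-\mathcal B_3)$. For Bianchi IX we have $2y_0=r_0-r_1-r_2-r_3$ and $2y_i=r_0-r_i+r_j+r_k$. By (22), $\Phi$ is then the Cremona transformation $y_a\mapsto2\kappa/y_a$, so that

$$
\kappa(\Phi(\rho))=16\,\kappa(\rho)^3,\qquad \Phi(\Phi(\rho))=16\,\kappa(\rho)^2\rho . \tag{28}
$$

The map $\Phi$ commutes with the rescaling from $\rho$ to $r$. The polynomial identities (28) therefore also hold for every $n$.

Take any self-dual Einstein metric of class A with $\Lambda\ne0$, that is, a solution of (10). Put $\alpha=(1,-A_1,-A_2,-A_3)$ and $\delta=\kappa(\alpha)$. On a slice where $\delta\ne0$, set

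$$
\rho=c\,\Phi(\alpha),\qquad c^4=\frac{|\Lambda|}{192\,|\delta|^3},\qquad c>0 .
$$

By (28), we have $12|\kappa(\rho)|=|\Lambda|$, $\mathcal E\neq0$ and $\mathcal B_i/\mathcal E=A_i$. Also $\Omega_i=\mathcal E^2F_i/(4\kappa)\neq0$. The solution of (25) through $\rho$ thus gives a solution of (10) with the same initial value. By uniqueness it gives the same trajectory, and hence the same metric. Equation (28) shows that the formula for $\rho$ persists along this solution. The local solutions therefore join up over any interval on which $\delta\ne0$.

The zeros of $\delta$ are as follows.

**Types VIII and IX.** The possibly complex variables $\hat A_i=\sqrt{n_i}A_i/\sqrt N$ obey $\mathrm d\hat A_i/\mathrm dT=N\hat F_j\hat F_k$, where $\hat F_i=\hat A_i-\hat A_j\hat A_k\neq0$. Up to a constant, $\delta$ is the product of $1+\hat A_1+\hat A_2+\hat A_3$ and its three images under even sign changes, which are symmetries of the system. Where this factor vanishes, $\hat F_i=-(1+\hat A_j)(1+\hat A_k)$. Its derivative there is $2N\prod_i(1+\hat A_i)\neq0$. Hence the zeros of $\delta$ are isolated.

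**Types II and VI$_0$.** For $n_3=0$ we have $16\delta=(n_1A_1^2-n_2A_2^2)^2$ and $F_3=-A_1A_2\neq0$. So $\delta$ never vanishes for these two types.

**Types I and VII$_0$.** In type I, $\mathrm dA_i/\mathrm dT=A_i\cdot A_1A_2A_3$, so the $A_i$ stay proportional. The slices are flat and umbilic, and (10) is hyperbolic space foliated by horospheres. In type VII$_0$, a zero of $\delta$ means $A_1=A_2$ after an even sign change, and (10) preserves this condition. The slices are then flat, and $(A_1,A_2,A_3-1)$ solves the type I system. The metric is again the horospherical one.

This completes the proof of (I).

| Type | $(n_1,n_2,n_3)$ | Nature of (25) | Not reached when $\Lambda\neq0$ |
|---|---|---|---|
| IX | $(1,1,1)$ | generalized Ricci flow | isolated slices |
| VIII | $(1,1,-1)$ | generalized Ricci flow | isolated slices |
| VII$_0$ | $(1,1,0)$ | contraction | horospherical $H^4$ |
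| VI$_0$ | $(1,-1,0)$ | contraction | nothing |
| II | $(1,0,0)$ | contraction | nothing |
| I | $(0,0,0)$ | contraction | horospherical $H^4$, the only solution |

*Table 1. The correspondence for class A. Type VI$_0$ is called VI$_{-1}$ in [1].*

Some comments are in order. The first concerns the two Bianchi IX branches of [1], which there obey different flow equations, distinguished by the gauge field. Here they are two limits of one flow. At $\kappa=0$, Eq. (2) is $\mathrm dt^2+\sum x_i^2(\sigma^i)^2$ with $A_i=1$, which is the Taub–NUT branch. At $\kappa=1$, Eq. (2) reads

$$
\mathrm ds^2=\frac{4\lambda_1\lambda_2\lambda_3}{(1+\lambda_1\lambda_2\lambda_3)^2}\Big(\mathrm dt^2+\sum_i\frac{(1-\lambda_i^2)^2}{16\lambda_i^2}(\sigma^i)^2\Big).
$$

Put $\lambda_i=\epsilon\,\omega_i$ and $t=\tau/(4\epsilon)$. As $\epsilon\to0$, the metric $4\,\mathrm ds^2/\epsilon$ tends to $\omega_1\omega_2\omega_3\big(\mathrm d\tau^2+\sum(\sigma^i)^2/\omega_i^2\big)$, with $\mathrm d\omega_i/\mathrm d\tau=\omega_j\omega_k$. This is the Eguchi–Hanson branch. The two limits observed in [8] are thus the two Ricci-flat limits of a single family of Einstein metrics.

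Secondly, familiar Einstein spaces are entire renormalization-group trajectories. The isotropic trajectory $0<\lambda<1$ is the round four-sphere, with one pole at the Wess–Zumino–Witten point $\lambda=0$ and the other at $\lambda=1$. The Fubini–Study metric is the solution $A=(\chi,\chi,\frac12(1+\chi^2))$ of (10), with $0<\chi<1$. By (22),

$$
\kappa x_jx_k=\frac{1+A_i-A_j-A_k}{1+A_1+A_2+A_3},
$$

so at $\kappa=1$ it corresponds to

$$
x_1^2=x_2^2=\frac{(1-\chi)(3-\chi)}{(1+\chi)(3+\chi)},\qquad x_3^2=\frac{1-\chi^2}{9-\chi^2}.
$$

Hence $\mathbb{CP}^2$ is the trajectory joining $\lambda=(0,0,\frac12)$ to $\lambda=(1,1,1)$.

Thirdly, the flowing metric in [1] is the "square root" of the metric on the slices, and both [1] and [3] ask what this means. The larger family suggests an answer. The Killing form $K$ of (11) satisfies $K(e_i,e_i)=-4(1+\kappa h^2)$ and $K(f_i,f_i)=\kappa K(e_i,e_i)$, so that

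$$
K(\hat u_i,\hat v_i)=-4(1+\kappa h^2)\,W_i .
$$

For $\kappa h^2\neq\pm1$, the spatial frame of (3) is therefore a constant multiple of the inverse of the block of $K$ that mixes $V_+$ with $V_-$. At $\kappa=0$ that block is proportional to $\tilde g^{-1}$, and the square root is recovered.

We conclude with the limits of the result. All statements are local in Euclidean time, and class B is not treated. For non-simple groups, the flow is a limit of generalized Ricci flows, and we have not realized it as one. The converse in (II) leaves out the conformal structures with $\nu^2\le0$ and the slices with $D=0$. Finally, the proof is algebraic. It would be worthwhile to derive it from the twistor description of [6] and the periods of [10], since both involve an elliptic curve.
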